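\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title{Naive Analytics Equilibrium: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Berman and Heller determine the direction in which competing
firms misestimate demand in equilibrium, and compare the resulting profits
with Nash profits. We give a short proof of these results from Brouwer's
theorem and the mean value theorem. A firm that is not biased in the
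predicted direction gains from a small change of bias: the benefit from its
rivals' reaction is at least proportional to its own move, while the cost
per unit of that move is arbitrarily small. We require the bounds assumed
on best replies to enclose the equilibrium. This is so in the original
applications, and an example shows that the theorem is false if the
requirement is omitted.\\
\textbf{Keywords}: Biased estimation, commitment, strategic complements,
strategic substitutes.\\
\textbf{JEL Classification}: C72, D43.
\end{abstract}

\section{Introduction}

A firm that misjudges its demand makes worse decisions, but it also changes
what its rivals do. \citet[henceforth BH]{BH20} study this trade-off in a
game where each firm first picks a possibly biased analyst and then acts on
the analyst's estimate. Their main theorem (Propositions 2--4 in BH)
describes the equilibrium actions, biases and profits for any number of
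asymmetric firms.\footnote{The journal version is \citet{BH25}. Our
numbering and comments refer to the arXiv text; we have not examined the
proofs in the journal version.} This paper gives a direct proof of that
theorem.

\paragraph{Highlights of the Proof}

We let one firm change its bias slightly. Brouwer's theorem gives a new
equilibrium in which every rival has moved in the direction that the firm
likes. This equilibrium need not be close to the old one, because we
compare gain and loss \emph{per unit} of the firm's own move. The
first-order condition of a single rival bounds the gain per unit from
below, and the firm's own first-order condition bounds the loss per unit
from above. Nothing has to be known about the uniqueness, stability or
differentiability of equilibria.

\paragraph{Summary of Results}

Let $s$, $e$ and $d$ be the signs of the strategic complementarity, of the
externalities, and of the direct effect of a firm's action on its profit.
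Each action differs from the true best reply in the direction $se$, and
each bias has the direction $-dse$. With strategic complements all firms
earn more than in some Nash equilibrium. With strategic substitutes the
ranking of symmetric equilibria is reversed.

These are all the conclusions of BH's theorem. Our statement differs from
the printed one in two respects. First, their Proposition 3 displays the
sign $dse$. This is a misprint, as their Table 2 and their applications
have $-dse$. Second, their Assumption 5 provides boxes that best replies do
not leave, but does not say that the equilibrium lies in them. We require
that it does. A repair is unavoidable: Appendix \ref{app:example} presents
a game that satisfies their six assumptions and violates their
Proposition~2.

\paragraph{Related Literature and Contribution}

The model and the conclusions are due to BH. Their proof passes through two
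auxiliary solution concepts, a characterization of equilibrium actions as
Stackelberg-leader strategies, a case analysis of signs, and two lemmas on
best replies. We use none of these. Deviating in the bias, rather than in
the action, also removes the need to check that some feasible bias supports
the deviator's action. The same estimate that excludes a wrongly biased
firm excludes an unbiased one, a case that their argument does not treat.

Several ingredients are familiar. That a small distortion has a first-order
strategic benefit and a negligible direct cost is a theme of the literature
on commitment and delegation \citep{FT84,BGK85,FJ87}. \citet{HSS07b}
establish it for generic games, and \citet{HSS07a} find the sign of the
distortion in symmetric two-player games with a unique second-stage
equilibrium. Trapping a fixed point in an order interval is standard under
strategic complements \citep{MR90,V90}. Doing so under strategic
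substitutes, by a condition on the second round of best replies, is an idea
of \citet{RS10}. The final payoff comparisons in Proposition
\ref{prop:pareto} follow BH, except that our deviator simply hires an
unbiased analyst. No result of these papers is used in the proof.

\paragraph{Structure}

Section \ref{sec:example} illustrates the argument and Section
\ref{sec:model} recalls the model. Section \ref{sec:results} contains the
whole proof. Section \ref{sec:applications} and the appendices concern only
the requirement that the equilibrium lie within the bounds.

\section{Motivating Example}\label{sec:example}

In BH's pricing duopoly, firm $i$ earns $x_iq_i$, where
$q_i=20-x_i+0.8x_{-i}$. A firm that believes the slope of its demand to be
$-a$ sets its price so that $q_i=ax_i$. Two unbiased firms charge $50/3$.

Let firm 1 switch to some $a<1$, so that its price rises to
$z_1=50/3+\Delta$. The first-order condition of firm 2 forces its price up
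by $0.4\Delta$, which is worth $\frac{16}{3}\Delta$ to firm 1 at its old
price. Firm 1's true marginal profit at the new prices is
$q_1-z_1=-(1-a)z_1$, and it is higher at lower own prices. Its own move
therefore costs at most $(1-a)z_1\Delta$. For $a$ close to $1$ the gain
exceeds the cost. The general proof makes the same comparison.

\section{Model and Solution Concept}\label{sec:model}

\subsection{Underlying Game}

There are $n\ge2$ players. Player $i$ chooses $x_i$ from an interval
$X_i\subseteq\mathbb R$, and $X=\prod_iX_i$. Her demand is $q_i(x)$ and her
true payoff is $u_i(x)=\pi_i(x_i,q_i(x))$, where $q_i$ and $\pi_i$ are
twice continuously differentiable.\footnote{Smoothness in $\Int X$, with
payoffs continuous on $X$, is enough: any face of a box $K_\alpha$ below
that lies on the boundary of $X$ can be moved slightly inward.} We write
$\partial_j$ for the derivative in $x_j$ of a function on $X$. Profiles are
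ordered by coordinates, $x\ll y$ means that every inequality is strict, and
$[x,y]$ is the box $\{z:x\le z\le y\}$.

\subsection{Analysts and Naive Analytics Equilibrium}

Biases lie in an interval $A\subseteq\mathbb R_{++}$ with $1\in\Int A$. An
analyst with bias $a$ reports a demand slope $r$ as $f(r,a)$. The function
$f$ is continuously differentiable and has the sign of $r$, $f(r,1)=r$, and
$|f(r,a)|$ is strictly increasing in $a$ for $r\ne0$. The \emph{perceived
marginal payoff} of player $i$ is
\[
m_i^a(x)=\frac{\partial\pi_i}{\partial x_i}
+\frac{\partial\pi_i}{\partial q_i}\,
f\!\left(\frac{\partial q_i}{\partial x_i},a\right),
\qquad\text{so that}\quad m_i^1=\partial_iu_i .
\]

\begin{defn}
For $\alpha\in A^n$, an \emph{$\alpha$-equilibrium} is a profile $x$ with
$m_i^{\alpha_i}(x)=0$ and $\partial_im_i^{\alpha_i}(x)<0$ for all $i$.
\end{defn}

\begin{defn}
The pair $(\alpha^*,x^*)$ is a \emph{naive analytics equilibrium} (NAE) if
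$x^*$ is an $\alpha^*$-equilibrium and $u_i(x^*)\ge u_i(z)$ for every $i$,
every $a\in A$ and every $(a,\alpha^*_{-i})$-equilibrium $z$.
\end{defn}

\section{General Results}\label{sec:results}

\subsection{Assumptions}

The six assumptions below are maintained throughout this section, and are
named and numbered as in BH. The signs $e,d,s\in\{-1,1\}$ do not depend on
the players, the profile or the bias.

\begin{assumption}[\textbf{Monotone externalities}]\label{as:ext}
For $j\ne i$, $\partial_ju_i$ has sign $e$.
\end{assumption}

\begin{assumption}[\textbf{Monotone partial derivatives}]\label{as:partial}
The direct effect $\frac{\partial\pi_i}{\partial x_i}$ has sign $d$. The
indirect effect
$\frac{\partial\pi_i}{\partial q_i}\frac{\partial q_i}{\partial x_i}$ also
has one strict sign for all players and profiles.
\end{assumption}

\begin{assumption}[\textbf{Robust concavity}]\label{as:concave}
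$\partial_im_i^a<0$.
\end{assumption}

\begin{assumption}[\textbf{Robust strategic complementarity}]\label{as:comp}
For $j\ne i$, $\partial_jm_i^a$ has sign $s$.
\end{assumption}

The \emph{perceived best reply} $B_i^a(x)$ maximizes over $X_i$ the
strictly concave function whose derivative is $m_i^a(\cdot,x_{-i})$. As in
BH, it is taken to exist. It is continuous in $x$, nondecreasing if $s=1$,
and nonincreasing if $s=-1$. Write $B^\alpha=(B_i^{\alpha_i})_i$ and
$\mathbf1=(1,\dots,1)$. Interior fixed points of $B^\alpha$ are
$\alpha$-equilibria, and the fixed points of $B^{\mathbf1}$ are the Nash
equilibria.

\begin{assumption}[\textbf{Bounded perceived best replies}]\label{as:box}
For each $\alpha\in A^n$ there is a box
$K_\alpha=[\underline x,\overline x]\subseteq X$ whose interior contains
$B^\alpha(\underline x)$ and $B^\alpha(\overline x)$.
\end{assumption}

\begin{assumption}[\textbf{Consistent secondary adaptation}]\label{as:second}
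Let $x$ be an $\alpha$-equilibrium, $t\in X_i$, and
$w=(t,B^\alpha_{-i}(t,x_{-i}))$. Then
$(w_j-x_j)(B_j^{\alpha_j}(w)-x_j)\ge0$ for all $j\neq i$.\footnote{BH
assume that $w_j>x_j$ iff $B_j^{\alpha_j}(w)>x_j$, which implies this
inequality.}
\end{assumption}

By monotonicity, $B^\alpha$ maps all of $K_\alpha$ into $\Int K_\alpha$.
The two terms of $m_i^a$ cancel in an equilibrium, so the second term has
sign $-d$. Its absolute value increases with $a$, and hence
\begin{equation}\label{eq:order}
d\cdot m_i^a(x)\ \text{ is strictly decreasing in $a$, for every $x$.}
\end{equation}
Finally, replacing $x$ by $-x$, and $f(r,a)$ by $-f(-r,a)$, reverses $e$
and $d$ and preserves $s$, the assumptions and the statements below. In the
proofs we may therefore take $e=s$.

\subsection{Perceived Best Replies}

The first result carries the weight of the theorem.

\begin{prop}\label{prop:reply}
If $(\alpha^*,x^*)$ is an NAE with $x^*\in K_{\alpha^*}$, then
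$\sgn\bigl(x_i^*-B_i^1(x^*)\bigr)=se$ for every player $i$.
\end{prop}

\begin{proof}
Let $e=s$ and $K=K_{\alpha^*}$. Since $x^*=B^{\alpha^*}(x^*)\in\Int K$, the
claim is that $m_i^1(x^*)<0$. Suppose instead that
$m_i^1(x^*)\ge0=m_i^{\alpha_i^*}(x^*)$. By \eqref{eq:order},
$d(\alpha_i^*-1)\ge0$ and $m_i^1\ge m_i^{\alpha_i^*}$ everywhere. Fix
$\eta>0$, and put $a=\alpha_i^*-d\varepsilon$ and
$B=B^{(a,\alpha^*_{-i})}$. For small $\varepsilon>0$ we have $a\in A$ and
\begin{equation}\label{eq:deviation}
B_i(x^*)>x_i^*,\qquad m_i^1\ge m_i^a-\eta\ \text{ on }K,\qquad
B(K)\subseteq\Int K .
\end{equation}
The first property follows from \eqref{eq:order}. The other two hold
because $m_i^a\to m_i^{\alpha_i^*}$ uniformly on $K$, so that $m_i^a$ stays
positive on the face $x_i=\underline x_i$ and negative on the face
$x_i=\overline x_i$.

\emph{Step 1: $B$ has a fixed point in the box}
\[
D=\{z\in K:\ z_i\ge x_i^*,\ \ s(z_j-x_j^*)\ge0\ \text{ for all }j\ne i\}.
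\]
On $D$ we have $B_i(z)\ge B_i(x^*)>x_i^*$. If $s=1$, then also
$B_j(z)\ge B_j(x^*)=x_j^*$ for $j\ne i$, and Brouwer's theorem applies. If
$s=-1$, replace $B_j$ by $\min\{B_j,x_j^*\}$ for each $j\ne i$. This map
sends $D$ into itself, so it has a fixed point $z$. Let
$w=(z_i,B_{-i}(z_i,x_{-i}^*))$. For $j\neq i$ we have $w_j<x_j^*$ because
$z_i>x_i^*$, and $w_j\le B_j(z)$ because $z\le(z_i,x^*_{-i})$. Thus
$w\le z$, and Assumption \ref{as:second} gives
$B_j(z)\le B_j(w)\le x_j^*$. So $z=B(z)$.

\emph{Step 2: player $i$ prefers this fixed point $z$ to $x^*$.} Put
$\Delta=z_i-x_i^*>0$ and $\delta=\sum_{j\ne i}|z_j-x_j^*|$. Fix one
opponent $k$, and let $g=m_k^{\alpha_k^*}$. By compactness and Assumptions
\ref{as:ext} and \ref{as:comp}, there are $c,C>0$, independent of $\eta$
and $a$, such that on $K$
\[
|\partial_ju_i|\ge c,\qquad|\partial_ig|\ge c,\qquad|\partial_jg|\le C
\qquad\text{for all }j\ne i .
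\]
As $g(z)=g(x^*)=0$, the mean value theorem gives $c\Delta\le C\delta$.

Now go from $x^*$ to $z$, moving the opponents first. They move in the
direction $e$, so player $i$ gains at least $c\delta$. Then raise her own
action from $x_i^*$ to $z_i$. On this segment $m_i^a\ge m_i^a(z)=0$, so
$\partial_iu_i\ge-\eta$ by \eqref{eq:deviation}. Altogether,
\[
u_i(z)-u_i(x^*)\ \ge\ c\delta-\eta\Delta\ \ge\ (c^2/C-\eta)\Delta .
\]
This is positive for $\eta<c^2/C$. Since $z$ is an
$(a,\alpha^*_{-i})$-equilibrium, $(\alpha^*,x^*)$ is not an NAE.
\end{proof}

\subsection{Direction of Analytics Bias}

The direction of the bias can be read off the direction of the action.

\begin{prop}\label{prop:bias}
If $(\alpha^*,x^*)$ is an NAE with $x^*\in K_{\alpha^*}$, then
$\sgn(\alpha_i^*-1)=-dse$ for every player $i$.
\end{prop}

\begin{proof}
The number $m_i^1(x^*)=m_i^1(x^*)-m_i^{\alpha_i^*}(x^*)$ has sign $-se$ by
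Proposition \ref{prop:reply}, and sign $d\cdot\sgn(\alpha_i^*-1)$ by
\eqref{eq:order}.
\end{proof}

\subsection{Pareto Dominance}

It remains to compare $x^*$ with the Nash equilibria.

\begin{prop}\label{prop:pareto}
Let $(\alpha^*,x^*)$ be an NAE with $x^*\in K_{\alpha^*}$.
\begin{enumerate}
\item If $s=1$ and $x^*\in K_{\mathbf1}$, then some Nash equilibrium $y$
satisfies $\sgn(x_i^*-y_i)=e$ and $u_i(x^*)>u_i(y)$ for all $i$.
\item If $s=-1$, then every Nash equilibrium $y$ satisfies
$\sgn(x_i^*-y_i)=-e$ for some $i$. If $x^*$ and $y$ are both symmetric
(each has equal coordinates), then $u_i(x^*)<u_i(y)$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e=s$, so that $B^{\mathbf1}(x^*)\ll x^*$ by Proposition
\ref{prop:reply}.

(1) Let $\underline x$ be the least point of $K_{\mathbf1}$. The map
$B^{\mathbf1}$ sends $[\underline x,x^*]$ into itself, so it has a fixed
point $y$ there, and $\underline x\ll y\le B^{\mathbf1}(x^*)\ll x^*$. Fix
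$i$ and let $\beta=(1,\alpha^*_{-i})$. By Proposition \ref{prop:bias} and
\eqref{eq:order}, $m_j^{\alpha_j^*}>m_j^1$ everywhere for every $j$, so
$B^{\mathbf1}\le B^\beta\le B^{\alpha^*}$. Hence $B^\beta$ sends
$[y,x^*]\subseteq\Int X$ into itself, and this box contains a
$\beta$-equilibrium $z$. For $j\ne i$ we have
$z_j\ge B_j^{\alpha_j^*}(y)>y_j$, because $m_j^{\alpha_j^*}(y)>m_j^1(y)=0$.
Therefore
\[
u_i(x^*)\ \ge\ u_i(z)\ \ge\ u_i(y_i,z_{-i})\ >\ u_i(y),
\]
since, in turn, $(\alpha^*,x^*)$ is an NAE, $z_i$ is a true best reply, and
$e=1$.

(2) If $y\ge x^*$, then $y=B^{\mathbf1}(y)\le B^{\mathbf1}(x^*)\ll x^*$,
which is absurd. So $x_i^*>y_i$ for some $i$. For symmetric profiles this
means $y\ll x^*$, and $e=-1$ gives
$u_i(x^*)<u_i(x_i^*,y_{-i})\le u_i(y)$ for all $i$.
\end{proof}

\begin{rem}\label{rem:scope}
Any boxes that satisfy Assumption \ref{as:box} may be used. The box
$K_{\mathbf1}$ serves only to produce the interior Nash equilibrium $y$. It
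supplies the compactness that BH's Lemma 1 uses tacitly when it takes an
equilibrium of a restricted game. Moreover, if $s=-1$ or $n=2$, and
$(\alpha^*,x^*)$ is interior to $A^n\times X$, then Propositions
\ref{prop:reply}, \ref{prop:bias} and \ref{prop:pareto}(2) need no boxes at
all (Appendix \ref{app:local}).
\end{rem}

\section{Applications}\label{sec:applications}

In BH's three applications, asking the boxes to contain $x^*$ adds nothing
to Assumption \ref{as:box}.

\paragraph{Price and Advertising Competition}

The box $K_{\alpha^*}$ contains an $\alpha^*$-equilibrium by Brouwer's
theorem. So it contains $x^*$ whenever the $\alpha^*$-equilibrium is
unique, as in BH's pricing and advertising games. When these games have
strategic complements, each true best reply is affine (in prices, or in
square roots of budgets), with a positive intercept and positive slopes
that sum to less than one. Thus $[1/M,M]^n$ can serve as $K_{\mathbf1}$ for
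every large $M$.

\paragraph{Team Production}

Here $s=1$ and $m_i^a=a\,\partial_iq_i-1$. BH assume that, along the
diagonal, $\partial_iq_i$ tends to infinity at zero and to zero at
infinity. So for any $\alpha$ and every large $M$, each $m_i^{\alpha_i}$ is
positive at the lowest corner of $[1/M,M]^n$ and negative at the highest.
This cube can serve as $K_\alpha$.

\section{Conclusion}

BH's theorem comes down to one comparison between what a firm gains from
its rivals' reaction and what it loses from its own move. The form of the
analysts' error enters only through its smoothness and the ordering
\eqref{eq:order}. The proof therefore applies equally to other smooth,
ordered distortions of marginal payoffs that satisfy the remaining
assumptions, such as managerial incentives or overconfidence.

\appendix

\section{An Equilibrium Outside the Bounds}\label{app:example}

Assumptions \ref{as:ext}--\ref{as:second} alone imply neither Proposition
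\ref{prop:reply} nor Proposition \ref{prop:bias}.

\begin{example}
Let $n=3$, $X_i=\mathbb R$, $A=(1/10,10)$ and $f(r,a)=ar$. Note that
$|\ln a|<3$ on $A$. Let $H$ be smooth and bounded below, with $H'>0$
everywhere and $H(r)=2r$ for $r\ge-12$. For $\{i,j,k\}=\{1,2,3\}$ put
\[
q_i(x)=\exp\bigl(x_i-H(x_j+x_k)\bigr),\qquad\pi_i=x_i-q_i .
\]
Then $m_i^a=1-aq_i$ and $B_i^a(x)=H(x_j+x_k)-\ln a$. Assumptions
\ref{as:ext}--\ref{as:comp} hold with $e=d=s=1$. Assumption \ref{as:box}
holds with $K_\alpha=[-M,-2]^3$ for any $M>3-\inf H$. Assumption
\ref{as:second} holds, in BH's form as well, because best replies are
strictly increasing.

In an $\alpha$-equilibrium $x$, player $i$ earns $x_i-1/\alpha_i$. Suppose
that this is positive, so that $x_i>0$. If $x_j<x_i$, then
\[
x_i-x_j=H(x_j+x_k)-H(x_i+x_k)+\ln\alpha_j-\ln\alpha_i<6 .
\]
So all coordinates exceed $-6$. The equilibrium conditions are then linear,
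and give
\[
x_i=\tfrac19\,(2\ln\alpha_j+2\ln\alpha_k-\ln\alpha_i).
\]

Take $\alpha_i^*=9$ and $x_i^*=\frac13\ln9$ for all $i$. Then $x^*$ is an
$\alpha^*$-equilibrium with positive payoffs. In any equilibrium that
follows a deviation to $a$, the deviator's payoff is either nonpositive or
equal to $\frac19(4\ln9-\ln a)-1/a$, which is largest at $a=9$. Hence
$(\alpha^*,x^*)$ is an NAE. Yet $x_i^*-B_i^1(x^*)=-\ln9<0$ although $se=1$,
and $\alpha_i^*>1$ although $-dse=-1$.
\end{example}

\section{Proof of the Last Claim in Remark \ref{rem:scope}}\label{app:local}

Only the construction of $z$ in Proposition \ref{prop:reply} changes. Let
$e=s$, suppose that $m_i^1(x^*)\ge0$, and let $K\subseteq\Int X$ be any box
with $x^*\in\Int K$. Put $B=B^{\alpha^*}$, take $z_i$ slightly above
$x_i^*$, and let $w=(z_i,B_{-i}(z_i,x^*_{-i}))$. If $n=2$, set $z=w$. If
$s=-1$, the map $B_{-i}(z_i,\cdot)$ sends $[w_{-i},x^*_{-i}]$ into itself
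by monotonicity and Assumption \ref{as:second}; let $z_{-i}$ be a fixed
point. In both cases $z\to x^*$ as $z_i\downarrow x_i^*$, and eventually
$z\in D$.

By \eqref{eq:order} and $\alpha_i^*\in\Int A$, $m_i^a(x^*)$ takes both
signs as $a$ ranges over $A$. For $z$ near $x^*$ so does $m_i^a(z)$, which
therefore vanishes at some $a\in A$. Thus $z$ is an
$(a,\alpha^*_{-i})$-equilibrium. Continuity gives $\partial_iu_i\ge-\eta$
near $x^*$, so the estimate of Step 2 yields $u_i(z)>u_i(x^*)$, a
contradiction. The proofs of Propositions \ref{prop:bias} and
\ref{prop:pareto}(2) are unchanged. \qed

\end{document}
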